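# Optimal stable ranges for the branching rules induced by plethysm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fauser, Jarvis, King and Wybourne obtained branching and Newell–Littlewood rules for formal characters of the subgroup $\mathsf H_\pi\subset\mathsf{GL}(n)$ fixing a tensor of symmetry type $\pi$. We lift both rules to actual finite-dimensional modules and find sharp ranges for their validity. For a generic tensor they hold for all diagrams with at most $k$ rows, where $k\ge\ell(\pi)$, if and only if $n\ge k-1+s_\pi(1^k)-s_\pi(1^{k-1})$. They also hold for diagrams of every shape up to a weight which is linear in $n$. This weight is exactly $n+|\pi|-\ell(\pi)$ once $|\pi|$ reaches an explicit threshold, which is at most $12\ell(\pi)/5$ and is asymptotic to $2\ell(\pi)$. The formula fails for large $n$ whenever $|\pi|<2\ell(\pi)$. The main tool is a degeneration of Koszul complexes to chessboard complexes along a binary tree.

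## 1 Introduction

Weyl constructed the tensor representations of the orthogonal and symplectic groups by removing traces. Littlewood expressed their characters, branchings and products through infinite series of Schur functions. These formulae describe modules as long as the dimension lies in a stable range. Outside that range they must be modified.

Fauser, Jarvis, King and Wybourne [1] extended the formulae to the stabiliser $\mathsf H_\pi$ of a tensor of any symmetry type $\pi$. Their main theorem gives the coproduct of a plethysm, and with it a $\pi$-Newell–Littlewood rule for formal characters $(\!(\lambda)\!)$. This theory, continued in [2], is independent of $n$. In a given dimension a formal character can have negative degree, as the tables of [1] show.

For bilinear forms the finite-dimensional situation is understood completely through the Littlewood complexes of Sam, Snowden and Weyman [3, 4]. For general $\pi$, Snowden [5] and Harman and Snowden [6] developed the representation theory of traceless tensors in infinite dimension. This leaves the question of the stable range: in which finite dimensions are the rules of [1] statements about modules? We know of no earlier determination of this range for general $\pi$.

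Section 2 gives the module form of the rules and states Main Theorems i) and ii), which bound the length and the weight of the diagrams respectively. Section 3 contains examples, and section 4 the proofs. The first theorem follows from a dimension count in the manner of [3, 4]. It covers only about $n^{1/(|\pi|-1)}$ rows, so the linear range in the second theorem needs a different argument. A combinatorial lemma is proved in appendix A.

## 2 Schur function series and traceless tensors

### 2.1 Basic notions

We work over $\mathbb C$. Throughout, $\pi$ is a partition of weight $d\ge2$ and length $\ell$, and $V$ has dimension $n\ge\ell$. We write $V^\lambda$ for the Schur module with character $\{\lambda\}=s_\lambda$, and $C^\lambda_{\mu\nu}$ for the Littlewood–Richardson coefficients. The group $\mathsf H_\pi$ is the stabiliser of a nonzero $T\in V^\pi$.

The relevant series and formal characters are
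$$M_\pi=\sum_i h_i[s_\pi],\qquad L_\pi=\sum_i(-1)^ie_i[s_\pi],\qquad (\!(\lambda)\!)=\{\lambda/L_\pi\}.$$
The coproduct formula of [1] reads $M_\pi(x,y)=M_\pi(x)M_\pi(y)R_\pi(x,y)$, where
$$R_\pi(x,y)=\prod_{\xi,\eta\neq0}\Big(\sum_\sigma s_\sigma[s_\xi](x)\,s_\sigma[s_\eta](y)\Big)^{C^\pi_{\xi\eta}}.$$
Let $b^\lambda_\mu$ be the coefficient of $s_\lambda$ in $M_\pi s_\mu$. Let $N^\lambda_{\mu\nu}$ be the coefficient of $s_\mu(x)s_\nu(y)$ in $R_\pi(x,y)s_\lambda(x,y)$. The branching and product rules of [1] are
$$\{\lambda\}=\sum_\mu b^\lambda_\mu\,(\!(\mu)\!),\qquad (\!(\mu)\!)(\!(\nu)\!)=\sum_\lambda N^\lambda_{\mu\nu}\,(\!(\lambda)\!).\tag{2.1}$$

### 2.2 Traceless tensors

We follow the construction used in [3] for $d=2$. For an auxiliary space $E$ put
$$A=\operatorname{Sym}(E\otimes V)=\bigoplus_\lambda E^\lambda\otimes V^\lambda,\qquad U=E^\pi,\qquad B=\operatorname{Sym}U.$$
The embedding $c\mapsto c\otimes T$ of $U$ in $A$ makes $A$ a $B$-algebra. Decompose the quotient and the Koszul complex under $\mathsf{GL}(E)$:
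$$Q(E)=A/UA=\bigoplus_\lambda E^\lambda\otimes V^{[\lambda]},\qquad \Lambda^\bullet U\otimes A=\bigoplus_\lambda E^\lambda\otimes K^\lambda_\bullet .$$
The multiplicity spaces do not depend on $E$ once $\dim E\ge\ell(\lambda)$.

The $\mathsf H_\pi$-module $V^{[\lambda]}=H_0(K^\lambda)$ is dual to the space of tensors in $(V^*)^\lambda$ whose contractions with $T$ over any $d$ indices vanish. The Euler characteristic of $K^\lambda$ is $(\!(\lambda)\!)$.

### 2.3 $\pi$-Newell–Littlewood theorem for modules

Let $\mathcal R_k$ be the set of partitions with at most $k$ rows, and $\mathcal W_m$ the set of those of weight at most $m$. Write $\mu\cup\nu$ for the partition whose parts are those of $\mu$ and $\nu$ together.

**Proposition 2.1:** Let $\mathcal P$ be $\mathcal R_k$ or $\mathcal W_m$. For any $T\ne0$ the following are equivalent.

- (a) $H_i(K^\lambda)=0$ for all $i>0$ and $\lambda\in\mathcal P$.
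- (b) For $\lambda\in\mathcal P$, the $\mathsf H_\pi$-module $V^{[\lambda]}$ has character $(\!(\lambda)\!)$.
- (c) For $\lambda\in\mathcal P$, the module $V^\lambda$ has an $\mathsf H_\pi$-filtration with associated graded module $\bigoplus_\mu b^\lambda_\mu V^{[\mu]}$.
- (d) For $\mu\cup\nu\in\mathcal P$, the module $V^{[\mu]}\otimes V^{[\nu]}$ has an $\mathsf H_\pi$-filtration with associated graded module $\bigoplus_\lambda N^\lambda_{\mu\nu}V^{[\lambda]}$.
- (e) For $\lambda\in\mathcal P$, the dimension of $V^{[\lambda]}$ is the value of $(\!(\lambda)\!)$ at the identity.

**Proof:** Clearly (a) implies (b), and (b) implies (e).

Assume (e), and take $E$ large. A $\mathsf{GL}(E)$-equivariant section of $A\to Q(E)$ gives a surjection of $B$-modules $\psi:B\otimes Q(E)\to A$. Call its kernel $Z$. The set $\mathcal P$ is closed under taking subdiagrams. So by (2.1), for $\lambda\in\mathcal P$ the multiplicity of $E^\lambda$ in the source is $\sum_\mu b^\lambda_\mu\dim V^{[\mu]}=\dim V^\lambda$. Hence $Z$ has no constituent labelled by $\mathcal P$, and neither has $\Lambda^iU\otimes Z$. The Koszul complex of a free module has no higher homology, so (a) follows.

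Filter $A$ by the powers of $UA$. The natural surjection $B\otimes Q(E)\to\operatorname{gr}A$ is $\mathsf{GL}(E)\times\mathsf H_\pi$-equivariant. The same count of multiplicities gives (c).

Now take $E=E_1\oplus E_2$. Then $U=E_1^\pi\oplus E_2^\pi\oplus U'$, and $\operatorname{Sym}U'$ has character $R_\pi$. Reducing $\psi$ modulo $E_1^\pi\oplus E_2^\pi$ gives a surjection
$$\operatorname{Sym}U'\otimes Q(E)\longrightarrow Q(E_1)\otimes Q(E_2)$$
whose kernel is a quotient of $Z$. If $\mu\cup\nu\in\mathcal P$, then every $\lambda$ with $C^\lambda_{\mu\nu}\ne0$ lies in $\mathcal P$. So $E_1^\mu\otimes E_2^\nu$ does not occur in $Z$, and it has the same multiplicity on both sides. Filter the target by the powers of the ideal generated by $U'$. The natural $\mathsf H_\pi$-equivariant surjection from the source onto the associated graded algebra is then bijective on this isotypic component. This proves (d).

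Statement (c) implies (e) by (2.1) and induction on the weight.

Finally assume (d). Suppose that $\lambda\in\mathcal P$ violates (e), with $|\lambda|$ minimal and, subject to that, $\lambda_1$ maximal. Partitions with at most one row satisfy (e), since for $\dim E=1$ the space $U$ is zero or is spanned by one nonzero polynomial. Thus $\lambda=\mu\cup\nu$ with $\mu=(\lambda_1)$ and $\nu\neq0$. By Pieri's rule $N^\lambda_{\mu\nu}=1$. Every other $\rho$ with $N^\rho_{\mu\nu}\neq0$ lies in $\mathcal P$, and has either smaller weight or the same weight and a longer first row. Comparing dimensions in (d) with (2.1) now gives (e) for $\lambda$, a contradiction. $\square$

We call $T$ *regular on* $\mathcal P$ when these conditions hold. No irreducibility of $V^{[\lambda]}$ is asserted.

### 2.4 The stable ranges

Put $D_r=s_\pi(1^r)=\dim(\mathbb C^r)^\pi$. Let $I_r(T)$ be the variety of $r$-dimensional quotients $V\to W$ for which $T$ maps to zero in $W^\pi$. We set $\dim\emptyset=-\infty$.

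**Theorem 2.2 (Main Theorem i)):** Let $k\ge\ell$. A tensor $T\neq0$ is regular on $\mathcal R_k$ if and only if
$$\dim I_r(T)\le k(n-r)-D_k\qquad(0\le r\le k).\tag{2.2}$$
Such a tensor exists if and only if
$$n\ge k-1+D_k-D_{k-1},\tag{2.3}$$
and in that case the generic tensor is regular on $\mathcal R_k$.

Regularity on $\mathcal W_m$ is a Zariski open condition, because it asks for exactness of finitely many complexes depending linearly on $T$. Let $m_\pi(n)$ be the largest $m$ for which some $T$, or equivalently the generic $T$, is regular on $\mathcal W_m$. Define $\delta(1)=2$ and
$$\delta(\ell)=\min_{\substack{a+b=\ell\\ a,b\ge\ell/3}}\Big(\max\{\delta(a),\ell\}+\max\{\delta(b),\ell\}\Big).\tag{2.4}$$
The first values are $2,4,7,8,12,14,15,16$.

**Lemma 2.3:** We have $2\ell\le\delta(\ell)\le12\ell/5$, and $\delta(\ell)=2\ell$ when $\ell$ is a power of two. Moreover $\delta(\ell)/\ell\to2$ as $\ell\to\infty$.

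The proof is in appendix A.

**Theorem 2.4 (Main Theorem ii)):**

- (a) For every $\pi$ and every $n\ge\ell$,
$$d+\lfloor(n-\ell)/3\rfloor\le m_\pi(n)\le n+d-\ell.$$
If $\ell$ is a power of two, the denominator $3$ may be replaced by $2$.
- (b) If $d\ge\delta(\ell)$, then $m_\pi(n)=n+d-\ell$ for every $n\ge\ell$.
- (c) If $d<2\ell$, then $\limsup_{n\to\infty}m_\pi(n)/n<1$.
- (d) If $\pi=(1^d)$ and $d$ is a power of two, then $m_\pi(n)=\lfloor(n+d)/2\rfloor$.

By Lemma 2.3, for each $\varepsilon>0$ part (b) covers all but finitely many partitions with $d\ge(2+\varepsilon)\ell$. By part (c) the constant $2$ cannot be lowered.

## 3 The groups $\mathsf H_\pi$ in finite dimension

**Example 3.1:** For $k\geq\ell$ the theorems give the following ranges. The first two lines recover the known orthogonal and symplectic cases.

| $\pi$ | generic $T$ regular on $\mathcal R_k$ iff | $m_\pi(n)$ |
|---|---|---|
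| $(2)$ | $n\ge2k-1$ | $n+1$ |
| $(1^2)$ | $n\ge2k-2$ | $\lfloor n/2\rfloor+1$ |
| $(d)$ | $n\ge k-1+\binom{k+d-2}{d-1}$ | $n+d-1$ |
| $(21)$ | $n\ge k^2-1$ | at least $\lfloor n/2\rfloor+2$ |
| $(1^3)$ | $n\ge\binom k2$ | at least $\lfloor n/3\rfloor+2$ |
| $(2^2)$ | $n\ge k-1+k(k-1)(2k-1)/6$ | $n+2$ |
| $(1^4)$ | $n\ge k-1+\binom{k-1}3$ | $\lfloor n/2\rfloor+2$ |

**Example 3.2:** The tables of [1] have $n=4$. For a generic cubic form, all formal characters of weight at most $6$ are true characters. At weight $7$ the tables show $(\!(31^4)\!)$ with degree $-1$. For the non-reductive group $\mathsf H_{1^3}(4)$, all formal characters with at most three rows are true characters, while $(\!(1^4)\!)$ has degree $-3$.

For $d\ge3$ a generic tensor usually has finite stabiliser. Section 4.5 therefore gives criteria for individual tensors, which apply to stabilisers of arbitrarily large dimension.

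## 4 Homological analysis

### 4.1 Proof of Main Theorem i)

For $\dim E=j$, the $D_j$ forms spanning $U$ cut out
$$X_j=\{\phi:V\to E^*\mid \phi\text{ sends }T\text{ to }0\}.$$
Their Koszul complex has no higher homology exactly when they form a regular sequence. So $T$ is regular on $\mathcal R_j$ exactly when $\dim X_j$ takes its least possible value $jn-D_j$. A map of rank $r$ in $X_j$ consists of a point $W\in I_r(T)$ and an injection $W\to E^*$. Hence
$$\dim X_j=\max_{r\le j}\big(\dim I_r(T)+jr\big),\tag{4.1}$$
which proves the criterion (2.2).

By symmetry of $s_\pi$, the second difference $D_j-2D_{j-1}+D_{j-2}$ counts the semistandard tableaux of shape $\pi$ with entries at most $j$ which use both $j-1$ and $j$. It is nonnegative. Since $d\ge2$, it is positive for $j\ge\ell+1$.

Suppose (2.3) holds. The pairs $(T,W)$ with $W\in I_r(T)$ form a subbundle of corank $D_r$ in a trivial bundle over the Grassmannian. So $\dim I_r(T)\le r(n-r)-D_r$ for generic $T$. For $r\le k$, convexity gives
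$$D_k-D_r\le(k-r)(D_k-D_{k-1})\le(k-r)(n-k+1)\le(k-r)(n-r).$$
Together these inequalities give (2.2).

Conversely, let $T$ be regular on $\mathcal R_k$, so that $\dim X_j=jn-D_j$ for all $j\le k$. Let $r$ be maximal with $I_r(T)\neq\emptyset$. Then $r\ge\ell-1$. Suppose $r\le k-2$. On $j=r,r+1,r+2$ the right side of (4.1) is a maximum of a fixed set of affine functions, hence convex. But $jn-D_j$ is strictly concave there, a contradiction.

Thus $I_{k-1}(T)$ is nonempty. It is the zero locus of a section of a bundle of rank $D_{k-1}$, so
$$(k-1)(n-k+1)-D_{k-1}\le\dim I_{k-1}(T)\le k(n-k+1)-D_k .$$
This is (2.3). $\square$

Nonemptiness of $I_r(T)$ for generic $T$ has been studied by Tevelev and by Anzaldo; see [7]. The convexity argument makes those results unnecessary here.

### 4.2 Free modules and chessboard complexes

Let $F$ be a finite-dimensional space placed in degree $d$. Let $X$ be a nonnegatively graded $\operatorname{Sym}F$-module with finite-dimensional pieces. Call $X$ *$m$-free* if $\Lambda^\bullet F\otimes X$ has no higher homology in degrees at most $m$. Equivalently, its minimal free cover is bijective in these degrees. For $\dim E\ge m$, a tensor $T$ is regular on $\mathcal W_m$ exactly when $A$ is $m$-free over $B$.

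The following properties are immediate from the two descriptions.

- **(F1)** Every module is $m$-free if $m<d$.
- **(F2)** An $m$-free module remains $m$-free over $\operatorname{Sym}F'$ for any subspace $F'\subset F$.
- **(F3)** In an algebraic family of module structures on a fixed graded space, $m$-freeness is an open condition.
- **(F4)** Direct sums of $m$-free modules are $m$-free. If $X$ is $(m-w)$-free and $Y$ is a graded vector space living in degrees at least $w$, then $Y\otimes X$ is $m$-free.

We write $\mathbb C\oplus F$ for the algebra with $F^2=0$.

**Lemma 4.1:** Let each $f\in F$ act on $(\mathbb C\oplus F)^{\otimes N}$ as the sum of its $N$ copies. This module is $m$-free if $N\ge2\lfloor m/d\rfloor-1$.

**Proof:** The part of the Koszul complex in degree $db$ consists of polynomial functors of degree $b$ in $F$. Its homology can therefore be tested on the weight space $(1^b)$ for $F=\mathbb C^b$. In homological degree $i$, this weight space has a basis indexed by the injections from $(b-i)$-element subsets of $\{1,\dots,b\}$ to $\{1,\dots,N\}$. These are the arrangements of $b-i$ non-attacking rooks on a $b\times N$ board.

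Under $\Lambda^iF\cong\Lambda^{b-i}F^*$, the differential becomes the coboundary of the simplicial complex of such arrangements. So $H_i$ is the reduced cohomology of this complex in dimension $b-i-1$.

The complex is $(\nu-2)$-connected, where $\nu=\min\{b,N,\lfloor(b+N+1)/3\rfloor\}$ [8]. For $N\ge2b-1$ we have $\nu=b$, so $H_i=0$ for $i>0$. $\square$

### 4.3 Degeneration along a binary tree

Take a rooted tree in which every non-leaf node has two children. Let its leaves $1,\dots,\ell$ carry positive integer weights $\mu_1,\dots,\mu_\ell$ with sum $d$. Identify each node $v$ with its set of leaves, and put $w(v)=\sum_{i\in v}\mu_i$. For $\kappa\ge1$, call the tree *$\kappa$-admissible* if
$$|u|+|v|\le\kappa\min\{w(u),w(v)\}\quad\text{for all siblings }u,v.\tag{4.2}$$
This implies $2\ell\le\kappa d$. To see it, use the children of the root if $\ell\ge2$, and use $d\ge2$ if $\ell=1$.

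**Proposition 4.2:** Suppose there is a $\kappa$-admissible tree whose weights, in decreasing order, form a partition dominated by $\pi$. If $n\ge\ell+\kappa(m-d)$, then the generic $T\in V^\pi$ is regular on $\mathcal W_m$.

The idea is to split the module repeatedly into direct summands. Each summand imposes only an open condition on the tensor, so each may be treated by a different specialisation. The pairing of groups below resembles the strategy for the majority problem [9].

**Proof:** Fix $E$ with $\dim E\ge\max\{m,d\}$. For each node put $F_v=\bigotimes_{i\in v}\operatorname{Sym}^{\mu_i}E$, in degree $w(v)$. Let $F$ be the space attached to the root.

A *configuration* $P$ is a finite family of sites of two kinds.

- A blank site has size $1$ and carries the algebra $\operatorname{Sym}E$.
- A site labelled by a node $v$ has size $|v|$ and carries the algebra $\mathbb C\oplus F_v$.

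The root may occur as a label any number of times. The other labels must be pairwise disjoint. Let $|P|$ be the total size, and let $X_P$ be the tensor product of the algebras at all sites.

A *placement* is a set of sites, with one leaf assigned to each of its blank sites, such that its labels and assigned leaves partition $\{1,\dots,\ell\}$. It defines a linear map $F\to X_P$, which sends each tensor factor to its site and puts $1$ at the unused sites. Any linear combination of placements makes the commutative algebra $X_P$ a $\operatorname{Sym}F$-module.

*Claim.* For every integer $m$, if $|P|\ge\ell+\kappa(m-d)$, then $X_P$ is $m$-free for generic coefficients.

By (F1) we may assume $m\ge d$. By (F3) it suffices to find one choice of coefficients that works. We use induction on $2f+g$, where $f$ counts the blank sites and $g$ counts the sites with non-root labels.

*Case 1: two sites are labelled by siblings $u,v$.* Keep only the placements which use both sites or neither. Form $P'$ by replacing the two sites with one labelled $u\cup v$. Form $P''$ by deleting both. The retained placements are exactly those of $P'$. The ones using neither site are exactly those of $P''$.

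Over its subalgebra $\mathbb C\oplus F_{u\cup v}$ we have the decomposition
$$(\mathbb C\oplus F_u)\otimes(\mathbb C\oplus F_v)=(\mathbb C\oplus F_{u\cup v})\oplus F_u\oplus F_v,$$
and $F_{u\cup v}$ kills the last two summands. Hence, as $\operatorname{Sym}F$-modules,
$$X_P=X_{P'}\oplus\big((F_u\oplus F_v)\otimes X_{P''}\big).$$

Put $w=\min\{w(u),w(v)\}$. We have $|P'|=|P|$, and (4.2) gives $|P''|\ge\ell+\kappa(m-w-d)$. The coefficient space of $P'$ projects onto that of $P''$. So by induction, generic coefficients for $P'$ make $X_{P'}$ $m$-free and at the same time make $X_{P''}$ $(m-w)$-free. Now apply (F4).

*Case 2: there is a blank site, and some leaf $i$ lies in no non-root label.* Keep only the placements which avoid this site or assign $i$ to it. Form $P'$ by giving the site the label $\{i\}$, and form $P''$ by deleting it. The retained placements are again those of $P'$. Choose their coefficients generically.

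Multiply the coefficients of the placements using the site by $t\ne0$. Then conjugate the action by the linear automorphism of $\operatorname{Sym}E$ at this site which is $1$ in degree zero and $t^{-1}$ in all positive degrees. An element $z\in\operatorname{Sym}^{\mu_i}E$ now acts at the site by
$$1\mapsto z,\qquad y\mapsto t\,zy\quad(\deg y>0).$$
This family of module structures extends to $t=0$, where it becomes
$$X_{P'}\oplus(Y\otimes X_{P''}),\qquad Y=\bigoplus_{j\neq0,\mu_i}\operatorname{Sym}^jE .$$

Here $|P'|=|P|$ and $|P''|=|P|-1\ge\ell+\kappa(m-1-d)$. By induction and (F4), the module at $t=0$ is $m$-free. By (F3), so is the module at some $t\ne0$.

*Case 3: neither of the above applies.* If disjoint non-root nodes cover all leaves, then the sibling of a deepest one is also among them. Since Case 1 does not apply, the non-root labels therefore miss some leaf, and their total size is at most $\ell-1$. Since Case 2 does not apply, there are no blank sites.

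Let $N$ be the number of root sites, and put $b=\lfloor m/d\rfloor$. Then
$$N\ell\ge|P|-\ell+1\ge1+\kappa d(b-1)\ge1+2\ell(b-1),$$
so $N\ge2b-1$. Give coefficient $1$ to each placement consisting of one root site. Lemma 4.1 and (F4) show that $X_P$ is $m$-free. This proves the claim.

Apply the claim to $n$ blank sites, for which $X_P=A$. By Young's rule and the dominance hypothesis, $F$ contains a copy of $U=E^\pi$. Every placement is $\mathsf{GL}(E)$-equivariant. So by Schur's lemma the resulting map $U\to A$ is $c\mapsto c\otimes T$ for some $T\in V^\pi$. By (F2), $A$ is $m$-free over $B$ for this $T$. By (F3) the same holds for generic $T$. $\square$

### 4.4 Proof of Main Theorem ii)

*Lower bounds.* Take the weights $\pi_i$, and split each node of size $s\ge2$ into nodes of sizes $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$. Since $w(v)\ge|v|$, this tree is $3$-admissible. It is $2$-admissible if $\ell$ is a power of two. Proposition 4.2 gives the lower bounds in (a) and (d).

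For (b), we first construct a $1$-admissible tree with $\ell$ leaves, weights in $\{2,3\}$ and total weight $\delta(\ell)$. For $\ell=1$ take one leaf of weight $2$. Otherwise choose $a,b$ attaining the minimum in (2.4), and take their trees by induction. In each of them, raise weights from $2$ to $3$ until the total weight is at least $\ell$. This is possible because $3a,3b\ge\ell$, and raising weights preserves (4.2). Join the two trees at a new root.

If $d\ge\delta(\ell)$, keep raising a smallest weight by one until the total is $d$. The weights then differ by at most one, so they are dominated by every partition of $d$ with $\ell$ parts. Proposition 4.2 with $\kappa=1$ gives $m_\pi(n)\ge n+d-\ell$.

*Upper bounds for $\pi=(1^d)$.* The Koszul complex is a complex of polynomial functors of $E$. It may therefore be evaluated on a superspace, and exactness is preserved. Evaluating on an odd line identifies $K^{(1^m)}$ with
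$$\Lambda^{m-d}V\to\Lambda^mV\quad(d\text{ even}),\qquad\cdots\to\Lambda^{m-2d}V\to\Lambda^{m-d}V\to\Lambda^mV\quad(d\text{ odd}).$$
The maps are nonzero multiples of exterior multiplication by $T$.

For even $d$, injectivity fails for dimension reasons at $m=\lfloor(n+d)/2\rfloor+1$. So $m_\pi(n)\le\lfloor(n+d)/2\rfloor\le n$, which completes (d).

For odd $d$, the complex $(\Lambda V,T\wedge)$ is not exact, because $1+t^d$ does not divide $(1+t)^n$. It is self-dual, so it fails to be exact at some $\Lambda^jV$ with $j\le n/2$. Then $H_1(K^{(1^{j+d})})\ne0$, and $m_\pi(n)\le n/2+d-1$. This is at most $n$ when $n\ge2d-1$.

These two bounds also prove (c) for $\pi=(1^d)$.

*The upper bound in (a).* In all remaining cases, the column $\nu=(1^{n+1-\ell})$ does not contain $\pi$. Hence $V^{[\nu]}=\Lambda^{n+1-\ell}V\ne0$. The partition $\lambda=\pi\cup\nu$ has $n+1$ rows, so $V^\lambda=0$, although $b^\lambda_\nu=1$. Proposition 2.1(c) therefore fails at weight $n+d-\ell+1$. This completes (a) and (b).

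*Part (c) for $s=\pi_1\ge2$.* Evaluate on a superspace with odd basis vectors $y_1,\dots,y_s$ and one even basis vector $x$. Then $A=(\Lambda V)^{\otimes s}\otimes\operatorname{Sym}V$. If $T$ is regular on $\mathcal W_m$, then $A$ agrees with a free $B$-module up to degree $m$. So every nonzero even element of $U$ acts injectively on elements of degree at most $m-d$.

Fill column $j$ of $\pi$ with $y_j$. If $d$ is odd, replace the bottom entry of the last column by $x$. This is a semistandard supertableau, and such tableaux index a weight basis of $U$ [10]. We obtain an even weight vector $c\in U$ of degree $\ell$ in $y_1$ and of total degree $d-\ell$ in the other variables.

Let $0<\varepsilon<1/(s+1)$ and $q=\lfloor\varepsilon n\rfloor$. Consider the weight space of $A$ of degree $n-(s+1)q$ in $y_1$ and degree $q$ in each of the other $s$ variables. Its total degree is $n-q$. Multiplication by $c$ maps it to another weight space. Both dimensions are products of binomial coefficients. As $n\to\infty$, the ratio of the target dimension to the source dimension tends to a limit which is at most
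$$\left(\frac{(s+1)\varepsilon}{1-(s+1)\varepsilon}\right)^{\ell}\left(\frac{1+\varepsilon}{\varepsilon}\right)^{d-\ell}.$$
Since $\ell>d-\ell$, this is less than $1$ for small $\varepsilon$. For such $\varepsilon$ and large $n$, the map is not injective for any $T$. Hence $m_\pi(n)<n-\lfloor\varepsilon n\rfloor+d$. $\square$

### 4.5 Application to individual tensors

**Corollary 4.3:** Let $V=V_1\oplus\dots\oplus V_N$ and $T=T_1+\dots+T_N$ with $0\ne T_j\in V_j^\pi$. Then $T$ is regular on $\mathcal W_{N+d-1}$.

**Proof:** Replacing $T$ by $tT$ with $t\ne0$ does not affect regularity. Apply the conjugation of Case 2 in every factor $\operatorname{Sym}(E\otimes V_j)$. At $t=0$ we obtain a direct sum of modules $Y\otimes(\mathbb C\oplus U)^{\otimes(N-j)}$, with $Y$ in degrees at least $j$. If $b\ge1$ and $db\le N-j+d-1$, then $N-j\ge d(b-1)+1\ge2b-1$. The result follows from Lemma 4.1, (F4) and (F3). $\square$

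In particular the Fermat form attains the optimal range $n+d-1$. Sums of volume forms give examples whose stabiliser contains $\mathsf{SL}(d)^N$.

The next statement applies the familiar singular locus criterion for a complete intersection. For $c\in U$, regard $c\otimes T$ as a polynomial on $(E\otimes V)^*$. Let $\beta(T)$ be the codimension of its critical locus when $c$ is a highest weight vector.

**Corollary 4.4:** If $k\ge\ell$ and $\beta(T)\ge2D_k-1$, then $T$ is regular on $\mathcal R_k$.

**Proof:** Take $\dim E=k$. The points $[c]\in\mathbb P(U)$ whose critical locus has codimension less than $\beta(T)$ form a closed $\mathsf{GL}(E)$-stable set. It misses the highest weight line, so it is empty by Borel's fixed point theorem. The union of all these critical loci therefore has codimension at least $\beta(T)-(D_k-1)\ge D_k$. Outside this union, the equations of $X_k$ have independent differentials. So $X_k$ has codimension $D_k$. $\square$

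For example, take the cubic $\operatorname{tr}X^3$ on $p\times p$ matrices, which is fixed by $\mathsf{PGL}(p)$. Its critical locus $X^2=0$ has codimension $\lceil p^2/2\rceil$. It is therefore regular on $\mathcal R_k$ once $p^2\ge4\binom{k+2}3$.

## 5 Conclusions

The plethystic branching rule, the $\pi$-Newell–Littlewood rule and the character formula for traceless tensors hold for modules in the same ranges. For generic tensors we have found the exact range in the number of rows for every $\pi$ of weight at least two. The range in the weight is always linear in $n$. It reaches the universal upper bound $n+d-\ell$ when $d\ge\delta(\ell)$.

One would like to know whether $m_\pi(n)=n+d-\ell$ holds for all $n$ precisely when $d\ge2\ell$. We have proved necessity. We have proved sufficiency except in the window $2\ell\le d<\delta(\ell)$, which has width $o(\ell)$ and is empty when $\ell$ is a power of two. Among partitions with at most four rows, only $(41^2)$, $(321)$ and $(2^3)$ remain undecided. For $d<2\ell$, the exact value of $m_\pi(n)$ is obtained only in Theorem 2.4(d). Modification rules beyond the stable ranges are not treated.

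One may also ask whether genericity can be replaced by smoothness. For $\pi=(d)$ and $k=2$, criterion (2.2) shows that regularity of every smooth form in the range (2.3) is equivalent to the de Jong–Debarre conjecture on lines in hypersurfaces; see [11].

## A Combinatorial proof of Lemma 2.3

The bound $\delta(\ell)\ge2\ell$ is immediate from (2.4). Splitting in half gives equality for powers of two.

The bound $\delta(\ell)\le12\ell/5$ holds for $\ell\le5$ by inspection. For $\ell\ge6$ we have $\ell\le\frac{12}5\lfloor\ell/2\rfloor$. The bound then follows by induction, using the split $\lfloor\ell/2\rfloor+\lceil\ell/2\rceil$.

Put $\rho(\ell)=\delta(\ell)/\ell$ and $L=\limsup\rho(\ell)$, and suppose $L>2$. Call a sequence of integers $\ell_j\to\infty$ *extremal* if $\rho(\ell_j)\to L$. The interval $J=(1/L,\,1-1/L)$ contains $1/2$ and lies inside $(1/3,2/3)$.

Let $(\ell_j)$ be extremal, and let $a_j$ be integers with $t_j=a_j/\ell_j\to t\in J$. For large $j$, (2.4) gives
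$$\rho(\ell_j)\le\max\{t_j\rho(a_j),1\}+\max\{(1-t_j)\rho(\ell_j-a_j),1\}.$$
The second term has upper limit at most $(1-t)L$. So the first has lower limit at least $tL$, which exceeds $1$. It follows that $(a_j)$ is extremal too.

Pass to a subsequence with $\ell_j=\theta_j2^{e_j}$, where the $e_j$ are integers and $\theta_j\to\theta\in[1,2]$. Choose $s$ so large that $t=\frac12\theta^{-1/s}$ lies in $J$. Apply the previous paragraph successively to $\lfloor t^i\ell_j\rfloor$ for $i=1,\dots,s-1$, and finally to $2^{e_j-s}\sim t^s\ell_j$. The sequence $(2^{e_j-s})$ is then extremal. But $\rho=2$ on powers of two, a contradiction. $\square$
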